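\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}
\renewcommand{\emptyset}{\varnothing}

\def\indsym#1#2{\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\indsym{}}}
\newcommand{\rest}{{\restriction}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
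\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Stable groups in continuous logic and the order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stable theory; continuous logic; type-definable group; generic type}
\subjclass[2020]{03C45; 03C60; 03C66}

\begin{abstract}
  We give a short proof of the fundamental theorem on generic types and
  connected components of type-definable groups in stable continuous
  theories. That generic types exist, and that they do not fork, both
  follow from one explicit instance of the order property.
\end{abstract}

\maketitle

\section*{Introduction}

The theory of stable groups was carried over to continuous logic by
Ben Yaacov \cite{Ben10}. His main result is that a type-definable
homogeneous space in a stable theory has generic types, that these are
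characterised by independence, and that the global generic types of a
group correspond to the cosets of its connected component
\cite[Theorems~6.10 and~6.14]{Ben10}. Our purpose is to give a simpler
proof under the same hypotheses (Theorems~\ref{thm:Generic}
and~\ref{thm:Component} below). We also recover the descriptions of
generic types by their stabilisers and by their Lascar ranks.

The difficulty lies in two assertions: generic types exist, and they do
not fork over $\emptyset$. We know of three earlier approaches. The
classical one uses stratified formulae and their local ranks, see
\cite{Poi87}, and \cite{Ben03} for a setting which includes metric
structures. The proof in \cite{Ben10}, modelled on \cite{HP94,Pil96},
develops the forking of single conditions for a stable formula, and
applies it in an auxiliary structure which need not be saturated. The
third, developed for a single formula by Conant \cite{Con21} and by Conant
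and Pillay \cite{CP24}, invokes the theorem of Ellis and Nerurkar
\cite{EN89} on the enveloping semigroup of a weakly almost periodic flow.

We replace these tools with a computation in a group. If
$c_i = b_1^{-1}a_1 \cdots b_i^{-1}a_i$ and $i<j$, then the word
$c_i^{-1}c_j$ ends with a letter $a$, while $c_j^{-1}c_i$ ends with a
letter $b$. A function which can read the last letter of a word therefore
has the order property. This is Lemma~\ref{lem:Dichotomy}. Applied to the
group of translations, it shows that generic types exist. Applied to the
group generated by translations and automorphisms, it shows that they do
not fork. No ranks, counting of types, auxiliary structures, semigroups or
weak compactness theorems are involved, and from stability theory the
main proof quotes only Fact~\ref{fct:Forking}.

The statement of Lemma~\ref{lem:Dichotomy} is not new: it follows from
\cite{EN89}, and for sets from \cite{HP94}. What we believe to be new is
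its proof, and the way non forking is deduced from it. The closest earlier
argument is Poizat's \cite[Chapter~5]{Poi87}, who shows directly from the
order property that a definable set is generic on one side or its
complement is generic on the other. Our word gives genericity on the same
side. Partial products of a Morley sequence are used by Chernikov
\cite[Proposition~4.1]{Che26} for a related purpose, the invariance of
idempotent measures under inversion. Treating translations like
automorphisms is an idea of Hrushovski and Pillay \cite{HP94}, and viewing
generic types as the points of a unique minimal flow is due to Newelski
\cite{New09}. Once the two assertions are established, the remaining
deductions are essentially those of \cite{Poi87,Ben10}. We include them in
full.

Throughout, $\fM$ is a monster model of a stable continuous theory $T$. A
set is \emph{small}, and an index \emph{bounded}, if its size is less than
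the degree of saturation and strong homogeneity of $\fM$, which we take to
be a large strong limit cardinal. The letter $A$ denotes a small set of
parameters, and types over $\fM$ are called \emph{global}. Other notation
is as in \cite{BU10}. In particular $\varphi^p$ is the value of a formula
$\varphi$ at a type $p$.

\section{Reminders on stability}

\begin{dfn}
  Let $F\colon X \times Y \to [0,1]$ be a function and let $r<s$. An
  \emph{$(r,s)$-ladder} for $F$ is a finite sequence of pairs $(x_i,y_i)$
  such that
  \[
    F(x_i,y_j) \leq r \quad\text{and}\quad F(x_j,y_i) \geq s
    \qquad \text{whenever } i<j.
  \]
  We call $F$ \emph{stable} if for all $r<s$ there is a finite bound on
  the length of its $(r,s)$-ladders.
\end{dfn}

By compactness, stability of $T$ means that every formula
$\varphi(\bar x,\bar y)$ defines a stable function on $\fM$. The next
lemma is standard. Its second item is the double limit condition of
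Grothendieck \cite{Gro52}.

\begin{lem}
  \label{lem:Stable}
  \begin{enumerate}
  \item Stability is preserved by exchanging the two variables, by
    substitutions $F(\alpha(x),\beta(y))$ with $\alpha,\beta$ arbitrary
    maps, by uniform limits, and by finite minima.
  \item If $F$ is stable and $\cU$, $\cV$ are ultrafilters on $X$, $Y$,
    then
    \[
      \lim_{x\to\cU}\lim_{y\to\cV} F(x,y)
      = \lim_{y\to\cV}\lim_{x\to\cU} F(x,y).
    \]
  \end{enumerate}
\end{lem}
\begin{proof}
  To exchange the variables, read a ladder backwards. Substitutions and
  uniform limits are clear. In a long ladder for $\min(F,F')$, colour each
  pair $i<j$ by one of the two functions which is at most $r$ at
  $(x_i,y_j)$. Ramsey's Theorem gives a long ladder for $F$ or for $F'$.

  If the second item fails, we may assume by symmetry that the left hand
  side is less than $r$ and the right hand side greater than $s$, where
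  $r<s$. Choose inductively $x_j$ with $\lim_y F(x_j,y)<r$ and
  $F(x_j,y_i)>s$ for all $i<j$, and $y_j$ with $\lim_x F(x,y_j)>s$ and
  $F(x_i,y_j)<r$ for all $i<j$. This is possible since each requirement
  defines a member of the relevant ultrafilter, and it yields ladders of
  every length.
\end{proof}

A global type \emph{does not fork} over $A$ if it is definable over
$\acl^{eq}(A)$. A type over $B \supseteq A$ does not fork over $A$ if it
has such a global extension, and $a \ind_A b$ means that $\tp(a/Ab)$ does
not fork over $A$. A type is \emph{stationary} if it has only one global
non forking extension.

\begin{fct}[{\cite[Sections~7 and~8]{BU10}}]
  \label{fct:Forking}
  Every global type is definable over a small set. Every type over
  $\acl^{eq}(A)$ has exactly one global non forking extension. If
  $a \ind_A b$ then $b \ind_A a$.
\end{fct}

Any two extensions to $\acl^{eq}(A)$ of a type over $A$ are conjugate under
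$\Aut(\fM/A)$, hence so are any two of its global non forking extensions.
Also, if $A=\acl^{eq}(A)$ and $p$, $q$ are global types which do not fork
over $A$, then symmetry and uniqueness give
\begin{equation}
  \label{eq:Symmetry}
  a \vDash p\rest_A \text{ and } b \vDash q\rest_{Aa}
  \quad\Longrightarrow\quad a \vDash p\rest_{Ab}.
\end{equation}
Finally, restriction maps between type spaces are topological quotient
maps. A definable predicate or a type-definable set which is invariant
under $\Aut(\fM/A)$ can therefore be defined over $A$.

\section{Stable functions on homogeneous spaces}

This section contains no model theory. Let an abstract group $\Gamma$ act
transitively on a non empty set $X$.

\begin{dfn}
  A function $\theta\colon X\to[0,1]$ is \emph{stable} for this action if
  $(\gamma,x)\mapsto\theta(\gamma x)$ is stable. A subset of $X$ is
  \emph{generic} if $X$ is a finite union of its translates. A
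  \emph{transversal} for a subset of $X$ is a finite set which meets all
  of its translates.
\end{dfn}

\begin{lem}
  \label{lem:Dichotomy}
  If $\theta$ is stable and $r<s$, then at least one of the sets
  $\{\theta>r\}$ and $\{\theta<s\}$ is generic.
\end{lem}
\begin{proof}
  Assume that neither is. Fix $x_0\in X$ and let
  $f(\gamma)=\theta(\gamma x_0)$, so $f(\gamma\delta)$ is a stable
  function of $(\gamma,\delta)$. Since $\{\theta>r\}$ is not generic and
  the action is transitive, the sets $\{a\in\Gamma\colon f(\gamma a)\leq r\}$,
  for $\gamma\in\Gamma$, have the finite intersection property. So do the
  sets $\{b\in\Gamma\colon f(\gamma b)\geq s\}$. Hence there are
  ultrafilters $\cU$, $\cV$ on $\Gamma$ such that
  \begin{equation}
    \label{eq:LastLetter}
    \lim_{a\to\cU} f(\gamma a)\leq r,
    \qquad
    \lim_{b\to\cV} f(\gamma b)\geq s
    \qquad\text{for all } \gamma\in\Gamma.
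  \end{equation}
  Fix $n$. For variables $b_1,a_1,\ldots,b_n,a_n$ ranging over $\Gamma$,
  let
  \[
    c_i = b_1^{-1}a_1\cdots b_i^{-1}a_i,
    \qquad
    \Lim = \lim_{b_1\to\cV}\,\lim_{a_1\to\cU}\cdots
    \lim_{b_n\to\cV}\,\lim_{a_n\to\cU}.
  \]
  Thus $\Lim$ is the limit along the product ultrafilter on
  $\Gamma^{2n}$. For $1 \leq i<j\leq n$ we have
  \[
    c_i^{-1}c_j = \bigl(b_{i+1}^{-1}a_{i+1}\cdots b_j^{-1}\bigr)\,a_j,
    \qquad
    c_j^{-1}c_i = \bigl(a_j^{-1}b_j\cdots a_{i+1}^{-1}\bigr)\,b_{i+1}.
  \]
  Among the variables of the first word, $a_j$ is innermost in $\Lim$, so
  $\Lim f(c_i^{-1}c_j)\leq r$ by \eqref{eq:LastLetter}. Among those of the
  second, $b_{i+1}$ is outermost. The word $w$ in parentheses before it
  involves only the variables $a_{i+1},\ldots,a_j$, and maps their product
  ultrafilter to an ultrafilter $\cW$ on $\Gamma$. By
  Lemma~\ref{lem:Stable} and \eqref{eq:LastLetter},
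  \[
    \Lim f(c_j^{-1}c_i)
    = \lim_{b\to\cV}\lim_{w\to\cW} f(wb)
    = \lim_{w\to\cW}\lim_{b\to\cV} f(wb) \geq s.
  \]
  Let $r<r'<s'<s$. There being finitely many pairs $i<j$, some value of
  the variables makes $(c_i^{-1},c_i)_{1\leq i\leq n}$ an $(r',s')$-ladder
  for $f(\gamma\delta)$. As $n$ was arbitrary, this contradicts stability.
\end{proof}

The following consequence is a combinatorial form of the finite
satisfiability of generics, in the sense of \cite{HPP08}.

\begin{cor}
  \label{cor:Transversal}
  If $\theta$ is stable, $r<s$, and $\{\theta\leq r\}$ is generic, then
  $\{\theta<s\}$ has a transversal.
\end{cor}
\begin{proof}
  Some finite union of translates of $\{\theta\leq r\}$, namely $X$, has a
  transversal. Choose such a union with as few terms as possible, and a
  transversal $P$ for it. After a translation, the union is
  $\{\theta\leq r\}\cup Y$, where $Y$ (possibly empty) has no transversal.

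  For $Z\subseteq X$ let
  $Z^*=\{\gamma\in\Gamma\colon P\cap\gamma Z\neq\emptyset\}$. If
  $\Gamma=EZ^*$ with $E$ finite, then $EP$ is a transversal for $Z$. Thus
  $Y^*$ is not generic for the left action of $\Gamma$ on itself, and it
  is enough to show that $\{\theta<s\}^*$ is.

  Let $f(\gamma)=\min_{x\in P}\theta(\gamma^{-1}x)$. Since
  $f(\delta\gamma)=\min_{x\in P}\theta\bigl(\gamma^{-1}(\delta^{-1}x)\bigr)$,
  Lemma~\ref{lem:Stable} shows that $f$ is stable for this action. By the
  choice of $P$ we have $\{f>r\}\subseteq Y^*$, so $\{f>r\}$ is not
  generic. By Lemma~\ref{lem:Dichotomy}, the set
  $\{f<s\}=\{\theta<s\}^*$ is generic.
\end{proof}

\section{Type-definable groups and their actions}

Let a group $G$ act transitively on a non empty set $S$, where $G$, $S$,
the group law and the action are type-definable in $\fM$. Naming
parameters, we assume that they are type-definable over $\emptyset$.

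We write $\tS_S(B)$ for the compact space of types over $B$ which imply
$x\in S$. By saturation $S$, identified with the set of realised types, is
dense in $\tS_S(\fM)$. Maps with type-definable graphs induce continuous
maps on types. Thus $G$ acts on $\tS_S(\fM)$ by homeomorphisms, and on
$\tS_G(\fM)$ we have continuous maps $p\mapsto p^{-1}$ and $p\mapsto ps$
for $s\in S$. For the same reason, if $\varphi(x,\bar z)$ is a formula,
$y \in G$ and $x \in S$, then $\varphi(yx,\bar z)$ depends continuously on
$\tp(x,y,\bar z)$. By Tietze's Theorem it is the restriction of a
definable predicate, that is, of a uniform limit of formulae.

\subsection{Generic types}

Unless another group is mentioned, genericity refers to the action of $G$.

\begin{dfn}
  A partial type $\pi(x)$ is \emph{generic} in $S$ if the subset
  $\{\theta<\varepsilon\}$ of $S$ is generic whenever $\varepsilon>0$ and
  $\theta(x)$ is a formula with parameters such that $\pi\vdash\theta=0$.
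  An element is \emph{generic over $A$} if its type over $A$ is. In $G$,
  the terms \emph{left-generic} and \emph{right-generic} refer to the
  actions $(g,h)\mapsto gh$ and $(g,h)\mapsto hg^{-1}$.
\end{dfn}

This agrees with \cite[Definition~6.1]{Ben10}, since by compactness the
conditions $\theta\leq\varepsilon$ form a base of logical neighbourhoods
of $\pi$.

Let $\Gamma$ be the set of permutations of $S$ of the form
$x\mapsto g\sigma(x)$, where $g\in G$ and $\sigma\in\Aut(\fM)$. Since
$\sigma(gx)=\sigma(g)\sigma(x)$, it is a group.

\begin{lem}
  \label{lem:Gamma}
  Every formula $\theta(x)=\varphi(x,\bar b)$ is stable for the action of
  $\Gamma$ on $S$, and therefore for that of $G$.
\end{lem}
\begin{proof}
  We have
  $\theta\bigl(g\sigma(x)\bigr)
  =\varphi\bigl(\sigma^{-1}(g)\,x,\sigma^{-1}(\bar b)\bigr)$.
  This is a substitution in $\varphi(yx,\bar z)$, which is a stable
  function of $y\bar z$ and $x$, being a uniform limit of formulae.
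\end{proof}

\begin{prp}
  \label{prp:Existence}
  The space $\tS_S(\fM)$ has a least non empty closed $G$-invariant subset
  $K_S$. A partial type is generic if and only if it extends to a member
  of $K_S$. In particular $K_S$ is the set of global generic types, and
  every generic partial type over a set has a generic completion over
  that set.
\end{prp}
\begin{proof}
  Since $S$ is dense, finitely many translates of the closure of a generic
  set cover $\tS_S(\fM)$. This closure therefore meets every non empty
  invariant set.

  Suppose that $Y$ and $Z$ are disjoint, non empty, closed and invariant.
  Choose a formula $\theta$ with parameters such that $\theta<1/3$ on $Y$
  and $\theta>2/3$ on $Z$. By the previous paragraph neither
  $\{\theta>1/3\}$ nor $\{\theta<2/3\}$ is generic in $S$, contrary to
  Lemmas~\ref{lem:Dichotomy} and~\ref{lem:Gamma}. Thus the family of non
  empty closed invariant sets is closed under finite intersections, and by
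  compactness it has a least member $K_S$.

  If an open set $U$ meets $K_S$, then the complement of $GU$ is closed
  and invariant and does not contain $K_S$, so it is empty. By compactness
  $U\cap S$ is generic. Hence a partial type $\pi$ which extends to a
  member of $K_S$ is generic. If $\pi$ has no such extension, then
  compactness gives $\theta$ and $\varepsilon>0$ such that
  $\pi\vdash\theta=0$ and $\theta>\varepsilon$ on $K_S$. By the first
  paragraph $\{\theta<\varepsilon\}$ is not generic.
\end{proof}

We write $K_G$ for this set when $G$ acts on itself on the left.

\begin{lem}
  \label{lem:Invariance}
  The set $K_S$ is invariant under $\Aut(\fM)$. Moreover, $K_Gs=K_S$ for
  every $s\in S$, and $K_G^{-1}=K_G$.
\end{lem}
\begin{proof}
  Automorphisms permute the non empty closed $G$-invariant sets, so they
  preserve the least one. The map $p\mapsto ps$ is continuous and
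  $G$-equivariant. Hence the image of $K_G$ contains $K_S$, and the
  preimage of $K_S$, being non empty, contains $K_G$. In particular
  $K_Gg=K_G$ for all $g\in G$. Thus $K_G^{-1}$ is invariant on the left,
  so $K_G\subseteq K_G^{-1}$, and inverting gives equality.
\end{proof}

\begin{prp}
  \label{prp:NonForking}
  No member of $K_S$ forks over $\emptyset$, and $K_S$ is small. For
  $A\subseteq B \subseteq \fM$, the generic types in $\tS_S(B)$ are exactly
  the non forking extensions of the generic types in $\tS_S(A)$.
\end{prp}
\begin{proof}
  Let $C=\acl^{eq}(\emptyset)$ and $p\in K_S$. Since $p$ is definable, it
  is enough to show that it is $C$-invariant. If not, then
  $\varphi(x,\bar b)^p\neq\varphi(x,\bar b')^p$ for some formula $\varphi$
  and some $\bar b\equiv_C\bar b'$. Let
  \[
    \theta(x)=1-|\varphi(x,\bar b)-\varphi(x,\bar b')|,
    \qquad \theta^p<r<1.
  \]
  The set $\{\theta\leq r\}$ is generic for $G$, and so for $\Gamma$. By
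  Lemma~\ref{lem:Gamma} and Corollary~\ref{cor:Transversal}, some finite
  $P\subseteq S$ meets every $\Gamma$-translate of $\{\theta<1\}$. View
  $P$ as a tuple, and choose $\sigma\in\Aut(\fM)$ such that
  $\sigma(P)\ind\bar b\bar b'$. Then $\tp(\sigma(P)/\bar b\bar b')$ has a
  $C$-invariant global extension, so $\varphi(a,\bar b)=\varphi(a,\bar b')$
  for all $a\in\sigma(P)$. Thus $P$ misses $\sigma^{-1}\{\theta<1\}$, a
  contradiction.

  Members of $K_S$ are therefore determined by their restrictions to $C$,
  so $K_S$ is small. A generic type over $B$ extends to a member of $K_S$,
  so it does not fork over $A$ and its restriction to $A$ is generic.
  Conversely, a generic type over $A$ has one global non forking extension
  in $K_S$. The others are conjugate to it, so they also belong to $K_S$.
\end{proof}

\begin{thm}
  \label{thm:Generic}
  Let $G$ act transitively on $S$, all type-definable over $\emptyset$ in
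  a stable continuous theory. Over every $A$ there are generic elements of
  $S$, and the following hold for $g\in G$ and $s\in S$.
  \begin{enumerate}
  \item If $g$ is left-generic over $A$ and $g\ind_A s$, then $gs$ is
    generic over $A$ and $gs\ind_A s$.
  \item The element $s$ is generic over $A$ if and only if $hs\ind_A h$ for
    all $h\in G$ such that $h\ind_A s$. In that case each such $hs$ is
    generic over $A$.
  \item Inversion preserves left-genericity over $A$.
  \item Left-genericity and right-genericity over $A$ coincide, so in $G$
    we may simply say \emph{generic}.
  \item The generic elements over $A$ are those which are generic over
    $\emptyset$ and independent from $A$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Proposition~\ref{prp:Existence}, the generic elements over a set are
  the realisations of the restrictions to that set of members of $K_S$. So
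  they exist. Proposition~\ref{prp:NonForking} gives (v), and says that an
  element is generic over $Ab$ if and only if it is generic over $A$ and
  independent from $b$ over $A$. We use this at each step.

  In (i), $g$ is left-generic over $As$. Since $K_Gs=K_S$, the element
  $gs$ is generic over $As$, as required.

  In (ii), if $s$ is generic over $A$ and $h\ind_A s$, then $s$ is generic
  over $Ah$. Since $hK_S=K_S$, so is $hs$, which gives both conclusions.
  For the converse take $h$ left-generic over $As$. Then $hs$ is generic
  over $A$ by (i), and $hs\ind_A h$ by hypothesis. Thus $hs$ is generic
  over $Ah$, and so is $s=h^{-1}(hs)$.

  Item (iii) holds since $K_G^{-1}=K_G$. It implies (iv), because $g$ is
  right-generic exactly when $g^{-1}$ is left-generic.
\end{proof}

\subsection{Stabilisers and the connected component}

For $p\in\tS_S(\fM)$ let $\Stab(p)=\{g\in G\colon gp=p\}$. The stabiliser
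of a stationary type is that of its global non forking extension.

\begin{lem}
  \label{lem:Stabiliser}
  \begin{enumerate}
  \item If $p\in\tS_S(\fM)$ is definable over $A$, then $\Stab(p)$ is
    type-definable over $A$.
  \item If $H\leq G$ is type-definable of bounded index, then every
    $p\in\tS_G(\fM)$ concentrates on a unique left coset of $H$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For a formula $\varphi(x,\bar z)$, let $\psi_\varphi(y,\bar z)$ be the
  definition of $p$ for the definable predicate $\varphi(yx,\bar z)$. The
  conditions
  $\sup_{\bar z}|\psi_\varphi(y,\bar z)-\psi_\varphi(e,\bar z)|=0$ define
  $\Stab(p)$ inside $G$. For the second item, all the left cosets of $H$
  are type-definable over one small set $B$, and a realisation of
  $p\rest_B$ lies in exactly one of them.
\end{proof}

\begin{thm}
  \label{thm:Component}
  Let $G$ be a group, type-definable over $\emptyset$ in a stable
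  continuous theory. Among its subgroups of bounded index which are
  type-definable with parameters there is a least one, $G^0$. Moreover:
  \begin{enumerate}
  \item $G^0$ is normal in $G$ and type-definable over $\emptyset$.
  \item $\Stab(p)=G^0$ for every global generic type $p$ of $G$.
  \item Exactly one global generic type concentrates on each coset of
    $G^0$.
  \item The one which concentrates on $G^0$ is definable over $\emptyset$.
  \item $G^0=\{g^{-1}h\colon g,h\vDash p\}$ for every stationary generic
    $p\in\tS_G(A)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Define $G^0$ to be the kernel of the left action of $G$ on $K_G$. It is
  normal, and has bounded index since $K_G$ is small. As an intersection
  of stabilisers it is type-definable over $C=\acl^{eq}(\emptyset)$, and
  being invariant under $\Aut(\fM)$ it is type-definable over $\emptyset$.
  This proves (i). Since $K_G^{-1}=K_G$, the group $G^0$ also acts
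  trivially on $K_G$ on the right.

  Suppose that $p,q\in K_G$ both concentrate on $G^0$. Take
  $a\vDash p\rest_C$ and $b\vDash q\rest_{Ca}$. Then $a,b\in G^0$, and
  $a\vDash p\rest_{Cb}$ by \eqref{eq:Symmetry}. Thus $ab$ realises the
  restrictions to $C$ of both $aq=q$ and $pb=p$. Neither type forks over
  $C$, so $p=q$. Every member of $K_G$ concentrates on some coset, by
  Lemma~\ref{lem:Stabiliser}, so (iii) follows by translation. In other
  words, the $G$-sets $K_G$ and $G/G^0$ are isomorphic, whence (ii). The
  unique generic type $u$ concentrating on $G^0$ is invariant under
  $\Aut(\fM)$, whence (iv).

  Let $H\leq G$ be type-definable of bounded index. Then $u$ concentrates
  on a unique coset $gH$. Since $G^0$ fixes $u$ it fixes $gH$, so
  $G^0=g^{-1}G^0g\subseteq H$. Thus $G^0$ is indeed least.

  Finally, let $p$ be as in (v), and let $q\in K_G$ be its unique global
  non forking extension. Then $q$ is $A$-invariant, so the coset on which
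  it concentrates is type-definable over $A$ and contains all realisations
  of $p$. This gives one inclusion. For the other, let $k\in G^0$ and
  $g\vDash q\rest_{Ak}$. Since $qk=q$, the element $h=gk$ realises $p$,
  and $k=g^{-1}h$.
\end{proof}

\begin{cor}
  \label{cor:Transitive}
  The group $G$ acts transitively on $K_S$. A stationary type in $S$ is
  generic if and only if its stabiliser has bounded index in $G$.
\end{cor}
\begin{proof}
  The action is transitive on $K_G\cong G/G^0$, and therefore on
  $K_S=K_Gs$. For the second assertion we may assume, by
  Proposition~\ref{prp:NonForking}, that the type $p$ is global, say
  definable over $A=\acl^{eq}(A)$. If $p$ is generic then its orbit is
  small. Conversely, if $\Stab(p)$ has bounded index then it contains
  $G^0$. Let $s\vDash p\rest_A$ and $g\vDash u\rest_{As}$, with $u$ as
  above. By \eqref{eq:Symmetry} we have $s\vDash p\rest_{Ag}$, and
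  $gp=p$, so $gs\vDash p\rest_A$. Thus $p\rest_A$ is generic by
  Theorem~\ref{thm:Generic}(i), and so is its non forking extension $p$.
\end{proof}

\subsection{Lascar ranks}

We conclude with the application to superstable theories
\cite[Theorem~6.23]{Ben10}. Following \cite{Ben06}, write
$a^\varepsilon\ind_A b$ if for every indiscernible sequence $(b_n)$ in
$\tp(b/A)$ there are $A'$ and $(a_n)$ such that $(a_nb_n)$ is
indiscernible over $A'$, $a_nb_nA'\equiv abA$, and
$d(a_0,a_1)\leq\varepsilon$. The associated rank is defined by letting
$\SU_\varepsilon(a/A)\geq\alpha+1$ if $\SU_\varepsilon(a/Ab)\geq\alpha$ for
some $b$ for which $a^\varepsilon\ind_A b$ fails.

\begin{fct}[\cite{Ben06}]
  \label{fct:Rank}
  If $T$ is superstable, $a$ is a finite tuple and $A\subseteq B$, then
  $\SU_\varepsilon(a/B)\leq\SU_\varepsilon(a/A)$. Equality holds for all
  $\varepsilon>0$ if and only if $a\ind_A B$.
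\end{fct}

\begin{thm}
  Assume that $T$ is superstable and that $G$ acts on $S$ by isometries.
  Let $\SU_\varepsilon(S)=\sup_{t\in S}\SU_\varepsilon(t/\emptyset)$. Then
  $s\in S$ is generic over $A$ if and only if
  $\SU_\varepsilon(s/A)=\SU_\varepsilon(S)$ for all $\varepsilon>0$.
\end{thm}
\begin{proof}
  Let $g\in G$ and let $B$ be a small set containing $g$. If $B'$ and
  $(s_n)$ witness $s^\varepsilon\ind_B b$ for a given sequence, and $g'$ is
  the copy of $g$ in $B'$, then $B'$ and $(g's_n)$ do the same for $gs$.
  This applies to $g^{-1}$ as well, so induction on the rank gives
  $\SU_\varepsilon(s/B)=\SU_\varepsilon(gs/B)$.

  In particular, if $p\in K_S$ then $p\rest_{Ag}$ and $(gp)\rest_{Ag}$
  have the same rank. By Corollary~\ref{cor:Transitive},
  Proposition~\ref{prp:NonForking} and Fact~\ref{fct:Rank}, all generic
  types over small sets therefore have the same rank $\rho_\varepsilon$.
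  Now let $s\in S$ be arbitrary and let $g$ be generic over $As$. Then
  $gs$ is generic over $A$, and
  \[
    \SU_\varepsilon(s/A)=\SU_\varepsilon(s/Ag)=\SU_\varepsilon(gs/Ag)
    \leq\SU_\varepsilon(gs/A)=\rho_\varepsilon.
  \]
  Hence $\rho_\varepsilon=\SU_\varepsilon(S)$. If equality holds for all
  $\varepsilon$ then $gs\ind_A g$, so $gs$ is generic over $Ag$, and so is
  $s$.
\end{proof}

\end{document}
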